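\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Exact magnetic response of the gluon condensate in neutral 2SC matter and limits on the amplification of the inner field of magnetars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gluon vortices in chromomagnetically unstable 2SC matter have been proposed to amplify a weak magnetic field to $10^{17}$ G. We study this question in the static free energy that contains all operators up to dimension four, at leading order in the hard-dense-loop expansion. We derive this functional and find its absolute minimum among three-dimensional configurations, without an ansatz. The quark loop reduces the magnetic moment of the charged gluons, and the ground state is a linearly polarized or a planar condensate with no spontaneous magnetic field. For the linearly polarized phase, which is the one next to the onset of the instability, we prove that the induced field is exactly $\tilde B=\tilde H/(1+\tilde e^2/g^2)$ up to a critical applied field. We obtain this critical field in closed form and show that a lowest-Landau-level gluon mode is unstable above it. For typical couplings the amplification factor is at most $1.12$ in this phase, also above the critical field, and at most $2.04$ in the planar phase. Within this effective theory, a field of order $10^{17}$ G is thus needed to trigger the vortex instability and cannot be generated from a weak seed.
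\end{abstract}

\maketitle

\section{Introduction}

Magnetars have surface fields of $10^{14}$--$10^{15}$ G and probably stronger fields inside \cite{Kaspi}. The usual explanation is a dynamo in a rapidly rotating newborn star \cite{Dynamo}. It is natural to ask whether the dense matter of the core could supply such fields by itself.

One candidate for that matter is the two-flavor color superconductor (2SC) \cite{2SC}. Its gap $\Delta$ leaves unbroken an $SU(2)_c$ color group and a rotated electromagnetism \cite{Rotated}. The rotated photon is $\tilde A_\mu=\cos\theta A_\mu-\sin\theta G^8_\mu$, with $\tan\theta=e/\sqrt3g$ and coupling $\tilde e=e\cos\theta$. The gluons $G^{4,5,6,7}_\mu$ form an $SU(2)_c$ doublet of rotated charge $\tilde e/2$.

Neutrality and $\beta$ equilibrium split the chemical potentials of the paired quarks into $\bar\mu\pm\delta\mu_e$, with $\delta\mu_e=\mu_e/2$ \cite{Neutral}. When $\delta\mu_e>\Delta/\sqrt2$ the squared Meissner mass $m_M^2$ of the charged gluons is negative \cite{Huang}. Gorbar, Hashimoto and Miransky showed that homogeneous gluon condensates can remove this chromomagnetic instability \cite{GHM}. Several such condensates were later compared numerically \cite{Fukushima,HM}, and their Meissner masses were computed \cite{HJ}. Each of these studies assumes a form for the condensate and leaves open whether it is the absolute minimum.

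Ferrer and de la Incera proposed instead a circularly polarized, inhomogeneous condensate whose magnetic moment induces a rotated field \cite{FI}, in analogy with charged vector bosons in a strong field \cite{NO,AO}. Yuan, Feng, Ferrer and Pinero \cite{Yuan} applied this idea to magnetars. For an arbitrarily weak applied field $\tilde H$ they obtained
\begin{equation}\label{claim}
\tilde e\tilde B\simeq\frac{4\Delta^2-m_M^2}{g^2/\tilde e^2-1},
\end{equation}
which is about $10^{17}$ G. A recent review maintains this amplification mechanism \cite{Feng}. However, Eq.~(\ref{claim}) was obtained from a decay-threshold condition, without solving the field equations. The calculation also fixes the polarization, omits the $SU(2)_c$ gluons and retains only the mass term of the quark loop.

In this work we lift these restrictions and solve the resulting variational problem. We find the exact ground state, bounds on the induced field at every applied field, and the exact relation between $\tilde B$ and $\tilde H$ up to a sharp critical value. These results replace Eq.~(\ref{claim}) and exclude a large amplification within the effective theory. Our tool is a decomposition of the energy into squares, an idea due to Bogomolny \cite{Bogomolny} and applied to $W$ condensation by Ambj\o rn and Olesen \cite{AO}. Here it is extended to a vector order parameter with arbitrary polarization and color.

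Section II derives the free energy. Section III determines its ground state and its response to a magnetic field. Section IV applies the results to magnetars, and Section V contains our conclusions.

\section{Free energy of the charged gluons at ${\bm B}\ne0$ in the neutral medium}

We use the gauged two-flavor NJL model with massless quarks, at zero temperature and in the mean-field approximation. We consider the gapped phase, $\delta\mu_e<\Delta$, in the gauge where the diquark field is real and antiblue. It is convenient to define
\begin{equation}
t=\frac{2\delta\mu_e^2}{\Delta^2}-1,\qquad
\gamma_0=\frac{g^2\bar\mu^2}{30\pi^2\Delta^2},\qquad
K=\frac{g^2}{\tilde e^2}=\frac{g^2}{e^2}+\frac13 .
\end{equation}
The instability begins at $t=0$. The light fields there are the $SU(2)_c$ gluons, the charged doublet \cite{GHM} and the rotated photon. With $g$ absorbed, the color matrix of the vector potential is
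\begin{equation}
\bm{\mathcal A}=\begin{pmatrix}\bm W+\bm a/3&\bm\phi\\ \bm\phi^\dagger&-2\bm a/3\end{pmatrix},\qquad
\bm\phi=\frac g2\begin{pmatrix}\bm G^4-i\bm G^5\\ \bm G^6-i\bm G^7\end{pmatrix}.
\end{equation}
Here $\bm W$ is traceless, and the sign of $\tilde{\bm A}$ is chosen so that $\bm a=\tilde e\tilde{\bm A}/2$. We write
\begin{equation}
\bm D=\nabla-i\bm W-i\bm a,\qquad
\bm B^W=\nabla\times\bm W-i\bm W\times\bm W,\qquad
\bm b=\nabla\times\bm a=\tilde e\tilde{\bm B}/2 .
\end{equation}
The tensor $T_{ij}=D_i\phi_j$ has symmetric part $T^S$, antisymmetric part $T^A$ and trace $T_{ii}$. We also need the bilinears
\begin{equation}
\rho=\phi_i\phi_i^\dagger,\quad S_k=i\epsilon_{kij}\phi_i\phi_j^\dagger,\quad
N=\tr\rho,\quad \bm s=\tr\bm S,\quad R_{ij}=\re\phi_i^\dagger\phi_j,\quad
\bm d=\bm\phi^{(1)}\times\bm\phi^{(2)},
\end{equation}
where $\bm\phi^{(1,2)}$ are the two color components. A hat denotes the traceless part of a $2\times2$ color matrix, and $(J_k)_{ij}=-i\epsilon_{kij}$ are the spin-one matrices.

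For real $x,y$ and fixed $k$, the Cauchy--Binet formula gives $\det(x\rho+yS_k)=x^2|\bm d|^2+xy\,d^\dagger J_kd-y^2|d_k|^2$. Any $2\times2$ matrix obeys $\tr\hat X^2=\frac12(\tr X)^2-2\det X$, so
\begin{equation}\label{alg1}
\tr(x\hat\rho+y\hat S_k)^2=\tfrac12(xN+ys_k)^2-2x^2|\bm d|^2-2xy\,d^\dagger J_kd+2y^2|d_k|^2 .
\end{equation}
Let $r_1\ge r_2\ge r_3\ge0$ be the eigenvalues of $R$. Since $\phi_i^\dagger\phi_j=R_{ij}+\frac i2\epsilon_{ijk}s_k$, we have $\tr R^2+\bm s^2/2=\tr\rho^2=N^2-2|\bm d|^2$. The matrix $\phi_i^\dagger\phi_j$ has rank at most two, so its determinant $r_1r_2r_3-\frac14s_iR_{ij}s_j$ vanishes. These two facts and Eq.~(\ref{alg1}) give
\begin{equation}\label{alg2}
\tr\hat{\bm S}^2=\tfrac12\bm s^2+2|\bm d|^2=N^2-\tr R^2,\qquad \bm s^2\ge4r_2r_3 .
\end{equation}

The chromomagnetic field $\nabla\times\bm{\mathcal A}-i\bm{\mathcal A}\times\bm{\mathcal A}$ has diagonal blocks $\bm B^W+\bm b/3-\bm S$ and $\bm s-2\bm b/3$, and off-diagonal block $\bm D\times\bm\phi$. Its energy density is the trace of its square divided by $g^2$. Adding the photon energy $2\bm b^2/e^2$, we get
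\begin{equation}\label{tree}
g^2{\cal F}_{\rm tree}=\tr(\bm B^W-\hat{\bm S})^2+4|T^A|^2+\tfrac32\bm s^2-2\bm s\cdot\bm b+2K\bm b^2 .
\end{equation}

We compute the quark loop in the hard-dense-loop (HDL) approximation, which keeps the terms of order $\bar\mu^2$ and also underlies the Meissner masses of Refs.~\cite{Huang,Yuan}. At this order quarks move on straight lines \cite{Andreev}. For each direction $\bm n$ and each helicity, the $u$ quarks and $d$ holes have the Hamiltonian
\begin{equation}\label{H}
{\cal H}_{\bm n}=\delta\mu_e+\begin{pmatrix}\xi-\bm n\cdot\bm{\mathcal A}&\Delta\varepsilon\\ \Delta\varepsilon^T&-\xi-\bm n\cdot\bm{\mathcal A}^T\end{pmatrix},\qquad
\xi=-i\bm n\cdot\nabla,\quad\varepsilon_{\alpha\beta}=\epsilon_{\alpha\beta3},
\end{equation}
with the photon couplings understood. The unbroken gauge fields can be gauged away along each line. Hence the loop depends only on $\varphi=\bm n\cdot\bm\phi$ and its derivatives $\bm n\cdot\bm D$, and it contains no separate field-strength terms.

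The loop is $\Omega_q=-(\bar\mu^2/\pi^2)\int(d\omega/2\pi)\int d\xi\,\ln\det(i\omega-{\cal H}_{\bm n})$, averaged over $\bm n$. We integrate over $\xi$ first, which is the gauge-invariant prescription that gives no Meissner mass at $\Delta=0$. For $\omega>0$ put $w=\omega+i\delta\mu_e=\Delta\sinh\vartheta$ and $E=\Delta\cosh\vartheta$. The blue and the paired $u$ quarks have propagators
\begin{equation}
G_b(\xi)=\frac1{iw-\xi},\qquad G_\Delta(\xi)=-\frac{iw+\xi}{\xi^2+E^2}.
\end{equation}
For constant $\varphi$ the identity $\varphi^T\varepsilon\varphi=0$ splits (\ref{H}) into two $3\times3$ blocks, related by $\xi\to-\xi$. Each contributes $\ln(1-|\varphi|^2G_bG_\Delta)$. If $\varphi$ has wave number $k$ along the line, the quadratic term contains $G_b(\xi-k)$ instead. Closing the contour around $\xi=-iE$ gives
\begin{equation}
\int d\xi\,G_b(\xi-k)G_\Delta(\xi)=\frac\pi E\,\frac{e^{-2\vartheta}}{1-ike^{-\vartheta}/\Delta},\qquad
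\int d\xi\,(G_bG_\Delta)^2=\frac{\pi}{2E\Delta^2}\frac{d}{d\vartheta}\left(e^{-4\vartheta}\tanh\vartheta\right).
\end{equation}
Terms odd in $k$ vanish in the angular average. For the others, $\int d\omega/2\pi$ becomes $\pi^{-1}\re\int_{i\beta}^\infty E\,d\vartheta$, where $\sin\beta=\delta\mu_e/\Delta$. In units of $\bar\mu^2/\pi^2$, the coefficients of $|\varphi|^2$, $k^2|\varphi|^2/\Delta^2$ and $|\varphi|^4/\Delta^2$ are then $\cos2\beta$, $-\frac12\cos4\beta$ and $-\frac12\sin4\beta\tan\beta$. Since $\cos2\beta=-t$,
\begin{equation}\label{loop}
\Omega_q=\frac{\bar\mu^2}{\pi^2}\int\frac{d^2n}{4\pi}\left[-t|\varphi|^2+\frac{1-2t^2}{2\Delta^2}|\bm n\cdot\bm D\varphi|^2+\frac{t(1+t)}{\Delta^2}|\varphi|^4\right].
\end{equation}
The three angular averages are $N/3$, $(2|T^S|^2+|T_{ii}|^2)/15$ and $N^2/5-2\tr\hat{\bm S}^2/15$. The first term reproduces $m_M^2=-g^2\bar\mu^2t/6\pi^2$ \cite{Huang}. For constant $G^6_z$ and $G^1_z$, the second reproduces the coefficient $\lambda_{BC}=\bar\mu^2(1-2t^2)/80\pi^2\Delta^2$ of Ref.~\cite{GHM}.

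The heavy variables must now be eliminated. Transposing (\ref{H}) and exchanging its blocks reverses any color-electric potential, any shift of $\bar\mu$ and the irrelevant sign of $\Delta$, and changes nothing else. Thus the condensate does not source color-electric potentials at this order. The heavy vector field $\tilde{\bm G}^8$ is sourced only by operators of dimension three or more, and contributes first at dimension six.

There remain the shifts $x$ of $\Delta$ and $y$ of $\delta\mu_e$. The pairing energy $(\bar\mu^2/\pi^2)\Delta^2[\ln(\Delta^2/\Delta_0^2)-1]$ has curvature $4\bar\mu^2/\pi^2$ at its minimum $\Delta_0$. The shift $y$ moves the common Fermi level of the four paired species by $-y/3$, and the two blue levels by $-4y/3$ and $2y/3$. Each species has density of states $\bar\mu^2/\pi^2$, and these shifts induce no color charge. Including the variation of $t$ in (\ref{loop}), we have
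\begin{equation}
\frac{\pi^2}{\bar\mu^2}\,\delta\Omega=2x^2-\frac43y^2+\frac N3\left[\frac{2(1+t)}{\Delta}x-\frac{4\delta\mu_e}{\Delta^2}y\right].
\end{equation}
The gap and neutrality equations select the stationary point, where this expression equals $(1+t)(2-t)N^2/18\Delta^2$.

Collecting all terms, the free energy density relative to the 2SC phase is
\begin{align}
g^2{\cal F}&=\tr(\bm B^W-\hat{\bm S})^2+Q_0+\tfrac32\bm s^2-2\bm s\cdot\bm b+2K\bm b^2+U,\label{F}\\
Q_0&=4|T^A|^2+2\gamma|T^S|^2+\gamma|T_{ii}|^2,\\
U&=\lambda N^2-2\lambda v^2N-\zeta\tr\hat{\bm S}^2,\label{U}
\end{align}
with
\begin{equation}\label{coef}
\gamma=\gamma_0(1-2t^2),\qquad\zeta=4\gamma_0t(1+t),\qquad
\lambda=\tfrac13\gamma_0(1+t)(10+13t),\qquad\lambda v^2=-m_M^2=5\gamma_0t\Delta^2 .
\end{equation}
In a uniform applied field we minimize the Gibbs energy ${\cal G}={\cal F}-\tilde{\bm H}\cdot\tilde{\bm B}$, as in Ref.~\cite{Yuan}.

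Equation (\ref{F}) is the leading term when the HDL limit is taken at fixed $\gamma_0$ and $K$, and $t$ is then taken small. It requires the potentials $\bm\phi$, the gradients and $\sqrt{|\bm b|}$ to be small compared with $\Delta$ and with the screening masses of the eliminated fields. The $\zeta$ term is of relative order $t$, like the omitted operators of dimension six. For this reason we keep the coefficients general below. Everything in Sec.~III is exact for the functional (\ref{F}).

\section{The removal of the chromomagnetic instability and the magnetic response of the condensate}

We admit all smooth configurations that are periodic up to gauge transformations, with an arbitrary three-dimensional cell. This includes homogeneous states and vortex lattices of any flux density. Brackets $\langle\cdots\rangle$ denote the cell average.

Since $\epsilon_{kij}D_iD_j=-i(B^W_k+b_k)$, an integration by parts gives, for each $k$,
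\begin{equation}\label{parts}
\left\langle\tr B_k^W\hat\rho+b_kN\right\rangle=\left\langle T^\dagger(J_k\otimes1)T\right\rangle,\qquad
\left\langle\tr B_k^W\hat S_k+b_ks_k\right\rangle=\left\langle T^\dagger(J_k\otimes J_k)T\right\rangle .
\end{equation}
The first factor in each tensor product acts on the derivative index. Contracting the Levi-Civita symbols also gives
\begin{equation}\label{JJ}
\sum_kT^\dagger(J_k\otimes J_k)T=|T^S|^2-|T^A|^2-|T_{ii}|^2 .
\end{equation}

\subsection{Ground state and absence of a spontaneous magnetic field}

Assume $\gamma\ge0$ and define
\begin{equation}
c=\max(1-\gamma,0),\qquad\zeta_c=1-c^2,\qquad P=U+\zeta_c\tr\hat{\bm S}^2 .
\end{equation}
Write $\tr(\bm B^W-\hat{\bm S})^2=\tr(\bm B^W-c\hat{\bm S})^2-2(1-c)\tr\bm B^W\!\cdot\hat{\bm S}+\zeta_c\tr\hat{\bm S}^2$. Applying (\ref{parts}) and (\ref{JJ}) to the middle term, we obtain
\begin{align}
g^2\langle{\cal F}\rangle=\Big\langle&\tr(\bm B^W-c\hat{\bm S})^2+(6-2c)|T^A|^2+2(\gamma+c-1)|T^S|^2+(\gamma+2-2c)|T_{ii}|^2\nonumber\\
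&+P+\tfrac32\bm s^2-2c\,\bm s\cdot\bm b+2K\bm b^2\Big\rangle .\label{squares}
\end{align}
Every term in the first line is nonnegative.

A first consequence concerns small fluctuations of the 2SC state in a uniform field, with $\bm W=0$ and $\gamma\le1$. Then $|T^S|^2$ drops out of (\ref{squares}). The circularly polarized lowest Landau mode has $T^A=T_{ii}=0$ and saturates $|\bm s|\le N$. The lowest squared mass is therefore
\begin{equation}\label{moment}
m_M^2-(1-\gamma)\,\tilde e\tilde B/2 .
\end{equation}
The quark loop changes the tree-level magnetic term by a relative amount of order $\alpha_s\bar\mu^2/\Delta^2$. This is enhanced by $\bar\mu^2/\Delta^2$ over the estimate used in Ref.~\cite{Yuan} to neglect it.

To find the ground state we need not restrict $U$ to the form (\ref{U}). Let it be any symmetric function of the $r_i$ such that, for $r_1\ge r_2\ge r_3$,
\begin{equation}\label{hyp}
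U(r_1,r_2+r_3,0)\le U(r_1,r_2,r_3)+2\zeta r_2r_3 ,
\end{equation}
and such that $P$ attains a minimum $P_0$ on the set $r_3=0$. The potential (\ref{U}) satisfies (\ref{hyp}) with equality. Each higher nonderivative HDL term is a symmetric polynomial in the $r_i$. Its change under the replacement in (\ref{hyp}) is divisible by $r_2r_3$, so on a bounded range of fields it only shifts $\zeta$. We define
\begin{equation}
\nu=3-\max(\zeta-\zeta_c,0),\qquad\kappa=1-\frac{c^2}{K\nu},
\end{equation}
and assume $K\nu>c^2$.

Equations (\ref{hyp}) and (\ref{alg2}) give $P\ge P_0-2(\zeta-\zeta_c)r_2r_3$, and hence $P+\frac32\bm s^2\ge P_0+\frac\nu2\bm s^2$. Moreover $\frac\nu2\bm s^2-2c\,\bm s\cdot\bm b\ge-2c^2\bm b^2/\nu$. Inserting both in (\ref{squares}), we find for every configuration
\begin{equation}\label{lower}
\langle{\cal F}\rangle\ge\frac{P_0}{g^2}+\frac\kappa2\langle\tilde{\bm B}^2\rangle .
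\end{equation}

This bound is attained. Let $(r_1,r_2,0)$ be a minimum of $P$ on the set $r_3=0$. If it is the origin, take all fields to vanish. Otherwise, with $\chi_{1,2}$ the color basis vectors, $\tau_i$ the Pauli matrices and $\ell^2=c/(r_1+r_2)$, take the constant fields
\begin{equation}\label{solution}
\phi_1=\sqrt{r_1}\,\chi_1,\quad\phi_2=\sqrt{r_2}\,\chi_2,\quad
W_1+a_1=\ell\,{\rm diag}(r_2,-r_1),\quad W_2=-\ell\sqrt{r_1r_2}\,\tau_1 ,
\end{equation}
with all other components zero. Then $\bm s=\bm b=0$ and
\begin{equation}
T_{12}=T_{21}=i\ell r_1\sqrt{r_2}\,\chi_2,\qquad
T_{22}=-T_{11}=i\ell r_2\sqrt{r_1}\,\chi_1,\qquad
B_3^W=-c\sqrt{r_1r_2}\,\tau_2=cS_3 .
\end{equation}
For $\gamma\le1$ the coefficient of $|T^S|^2$ is zero, and for $\gamma\ge1$ we have $T=0$. In both cases the first line of (\ref{squares}) vanishes and $g^2{\cal F}=P_0$.

The configuration (\ref{solution}) has the same Gibbs energy at every $\tilde H$. Any state that is at least as favorable obeys $\frac\kappa2\langle\tilde{\bm B}^2\rangle\le\tilde{\bm H}\cdot\langle\tilde{\bm B}\rangle$, by (\ref{lower}). We conclude that \emph{the absolute minimum at $\tilde H=0$ is $P_0/g^2$, every ground state has $\tilde{\bm B}=0$ at all points, and at any applied field an equilibrium state satisfies}
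\begin{equation}\label{bound2}
\langle\tilde{\bm B}^2\rangle^{1/2}\le2\tilde H/\kappa .
\end{equation}
For $\gamma\ge1$ the absence of a spontaneous field and the bound (\ref{bound2}), with $\kappa=1$, hold without any condition on $\zeta$. Indeed, a constant $\bm\phi$ minimizing $P+\frac32\bm s^2$ then saturates (\ref{squares}).

For the potential (\ref{U}), $P=\lambda N^2-2\lambda v^2N+2(\zeta_c-\zeta)r_1r_2$ at $r_3=0$, and (\ref{coef}) implies $2\lambda>\zeta$. For $t>0$ there are thus two phases,
\begin{equation}\label{phases}
r_1=v^2,\ \ r_2=0\quad(\zeta<\zeta_c),\qquad\qquad
r_1=r_2=\frac{\lambda v^2}{2\lambda-\zeta+\zeta_c}\quad(\zeta>\zeta_c).
\end{equation}
The first is linearly polarized and is the HDL form of the gluonic cylindrical phase II \cite{GHM,HM}. It is the one realized at small $t$, where $\zeta\to0$. The second is planar. Its doublet has the color-spin locked form of Ref.~\cite{HM}. For $\gamma<1$ the $SU(2)_c$ potentials in (\ref{solution}), absent from that ansatz, lower its energy by a further $c^2\tr\hat{\bm S}^2/g^2$.

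The vortex ansatz of Refs.~\cite{FI,Yuan} has $|\bm s|=N$ and $\bm d=0$. Minimizing the second line of (\ref{squares}) over $\bm b$ and $N$ shows that every such state obeys
\begin{equation}\label{circ}
g^2\langle{\cal F}\rangle\ge-\lambda v^4\,\frac{2\lambda}{2\lambda+3+\zeta_c-\zeta-c^2/K}.
\end{equation}
It therefore lies a finite energy density above the linearly polarized state, for which $g^2{\cal F}=-\lambda v^4$.

\subsection{Induced magnetic field in the linearly polarized phase}

Let $\tilde{\bm H}$ point along $\bm e_0=(0,0,1)$, and put $\bm e_\pm=(1,\pm i,0)/\sqrt2$. The linearly polarized condensate leaves a $U(1)$ unbroken \cite{GHM}, through which a uniform field can enter:
\begin{equation}\label{polar}
\bm\phi=v\,\bm e_0\chi_1,\qquad\bm W+\bm a={\rm diag}(0,2\bm a),\qquad
\bm b=\bm b_0\equiv\frac{K}{K+1}\frac{\tilde e\tilde{\bm H}}2 .
\end{equation}
This state has $T=0$ and Gibbs energy
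\begin{equation}
{\cal G}_0=-\frac{\lambda v^4}{g^2}-\frac{K\tilde H^2}{2(K+1)} .
\end{equation}
For $\zeta\le\zeta_c$ we have $P_0=-\lambda v^4$ and $\kappa\ge1-1/(3K)$. Combining $\langle{\cal G}\rangle\le{\cal G}_0$ with (\ref{lower}) then sharpens (\ref{bound2}), at every applied field, to
\begin{equation}\label{bound1}
\langle|\kappa\tilde{\bm B}-\tilde{\bm H}|^2\rangle\le\left(1-\frac{\kappa K}{K+1}\right)\tilde H^2\le\frac{4\tilde H^2}{3(K+1)} .
\end{equation}

We now determine exactly when (\ref{polar}) is the absolute minimum. In the rest of this section $U$ is the potential (\ref{U}), with $v^2>0$ and
\begin{equation}\label{range}
0<\gamma\le1,\qquad0\le\zeta<\zeta_c,\qquad\lambda\ge10\gamma/3,\qquad K\ge10 .
\end{equation}
The condition on $\lambda$ follows automatically from (\ref{coef}).

Put $h=2b_0/v^2$ and $\Gamma=1+\gamma/2$. With a real parameter $\sigma$, to be fixed below, define
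\begin{equation}
c_1=c_2=c+\sigma,\quad c_3=c+h,\quad
Y_k=B^W_k-c_k\hat S_k+h\delta_{k3}\hat\rho,\quad M_k=c_ks_k-h\delta_{k3}(N-v^2).
\end{equation}
Both $\bm Y$ and $\bm M$ vanish in the state (\ref{polar}). Expanding the squares gives
\begin{equation}
\tr(\bm B^W-\hat{\bm S})^2=\tr\bm Y^2+\tr\hat{\bm S}^2-\sum_k\tr(c_k\hat S_k-h\delta_{k3}\hat\rho)^2
-2\sum_k\tr B^W_k\left[(1-c_k)\hat S_k+h\delta_{k3}\hat\rho\right].
\end{equation}
We use (\ref{alg1}) in the second and third terms and (\ref{parts}) in the last. Since $g^2\tilde{\bm H}\cdot\tilde{\bm B}=4(K+1)\bm b_0\cdot\bm b$, all terms linear in $\bm b-\bm b_0$, $\bm s$ and $N-v^2$ cancel. The result is the identity
\begin{equation}\label{master}
g^2\langle{\cal G}-{\cal G}_0\rangle=\left\langle\tr\bm Y^2+Q_d+Q_T+Q_s\right\rangle,
\end{equation}
valid for all $h$ and $\sigma$, where
\begin{align}
Q_d&=2\sum_k(1-\zeta-c_k^2+h^2)|d_k|^2-2c_3h\,d^\dagger J_3d,\\
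Q_T&=Q_0-2T^\dagger\Big[\sum_k(1-c_k)J_k\otimes J_k+hJ_3\otimes1\Big]T,\\
Q_s&=\frac{4-\zeta}2\bm s^2+\lambda(N-v^2)^2-\frac{K+1}{2K}\bm M^2+2K\Big(\bm b-\bm b_0-\frac{\bm M}{2K}\Big)^2 .
\end{align}
For $h<\Gamma$ we fix $\sigma\in[0,\Gamma)$ by
\begin{equation}\label{sigma}
h=2\sigma-\sigma^2/\Gamma .
\end{equation}
Then $\sigma$ increases with $h$. With $p=1-\sigma/\Gamma$ we have $h=\sigma(1+p)$ and $\Gamma-h=\Gamma p^2$. We examine the three forms in turn.

The form $Q_d$ is diagonal in the basis $\bm e_+,\bm e_0,\bm e_-$. Its eigenvalues are $2\Lambda$, $2\Lambda+2\sigma^2+2c(2\sigma-h)$ and $2\Lambda+4c_3h$, where
\begin{equation}\label{Lambda}
\Lambda=1-\zeta-c_1^2-ch=\zeta_c-\zeta-4c\sigma-\frac{3\gamma}{2+\gamma}\sigma^2 .
\end{equation}
The smallest is $2\Lambda$, and it decreases with $\sigma$. Hence $Q_d\ge0$ precisely when $\sigma\le\sigma_c$, with
\begin{equation}\label{sigmac}
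\sigma_c=\frac{\zeta_c-\zeta}{2(1-\gamma)+\sqrt{4(1-\gamma)^2+3\gamma(\zeta_c-\zeta)/(2+\gamma)}},\qquad\zeta_c=\gamma(2-\gamma).
\end{equation}
The first expression in (\ref{Lambda}) shows that $\Lambda\ge0$ requires $c_1\le1$, so $\sigma_c\le\gamma$. It is therefore enough to treat the other two forms for $0\le\sigma\le\gamma$.

For $Q_T$, expand $T=\sum T_{ab}\,\bm e_a\otimes\bm e_b$ and set $X_\pm=T_{+-}\pm T_{-+}$, so that $T_{ii}=X_++T_{00}$. Using (\ref{JJ}) we find, for any $h$ and $\sigma$,
\begin{align}
Q_T={}&4h|T_{--}|^2+2\sum_\pm\left[\Gamma|T_{0\pm}|^2-2(\Gamma-\sigma)\re T_{0\pm}^\dagger T_{\pm0}+(\Gamma\mp h)|T_{\pm0}|^2\right]\nonumber\\
&+(3\gamma-h)|X_+|^2+3\gamma|T_{00}|^2+(2\Gamma-h)|X_-|^2+2\re X_+^\dagger\left[(3\gamma-2\sigma)T_{00}-hX_-\right].\label{QT}
\end{align}
With the choice (\ref{sigma}), the brackets in the first line are $\Gamma|T_{0+}-pT_{+0}|^2$ and $\Gamma|T_{0-}-pT_{-0}|^2+2h|T_{-0}|^2$. Completing the squares in $T_{00}$ and $X_-$ in the second line leaves $|X_+|^2$ with the coefficient
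\begin{equation}
3\gamma-h-\frac{(3\gamma-2\sigma)^2}{3\gamma}-\frac{h^2}{2\Gamma-h}
=\sigma\left[4-\frac{4\sigma}{3\gamma}-\frac{2(1+p)}{1+p^2}\right].
\end{equation}
This is nonnegative, because $\sigma\le\gamma$ and $2(1+p)/(1+p^2)\le1+\sqrt2<8/3$. Thus $Q_T\ge0$.

For $Q_s$, note that $\sigma\le\gamma$ gives $h\le4\gamma/(2+\gamma)$. On $0<\gamma\le1$ this implies $c_3\le7-4\sqrt2<1.35$ and $h^2\le16\gamma/9$. By the Cauchy--Schwarz inequality,
\begin{equation}
M_3^2\le\left(\frac{c_3^2}{4-\zeta}+\frac{h^2}{2\lambda}\right)\left[(4-\zeta)s_3^2+2\lambda(N-v^2)^2\right].
\end{equation}
Since $\zeta<1$, the first factor is at most $1.35^2/3+4/15<0.88<K/(K+1)$. The transverse components obey $M_{1,2}^2\le s_{1,2}^2$. Hence $Q_s$ is positive definite in $\bm s$, $N-v^2$ and $\bm b-\bm b_0$.

All terms of (\ref{master}) are thus nonnegative for $\sigma\le\sigma_c$, that is, for $\tilde H\le\tilde H_c$ with
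\begin{equation}\label{Hc}
\tilde e\tilde H_c=\left(1+\frac{\tilde e^2}{g^2}\right)\frac{|m_M^2|}{\lambda}\,2\sigma_c\left(1-\frac{\sigma_c}{2+\gamma}\right).
\end{equation}
We have shown that \emph{under the conditions (\ref{range}) and for $\tilde H\le\tilde H_c$, the state (\ref{polar}) is an absolute minimum of the Gibbs energy. Every absolute minimum has $N=v^2$, $\bm s=0$ and the uniform field}
\begin{equation}\label{exact}
\tilde{\bm B}=\frac{\tilde{\bm H}}{1+\tilde e^2/g^2}.
\end{equation}
The condensate has no vortex cores and no spin density, and the medium is weakly diamagnetic. For $\gamma>1$ the same conclusion holds at least up to the field (\ref{Hc}) evaluated at $\gamma=1$, provided the remaining conditions (\ref{range}) hold there. The reason is that ${\cal G}$ does not decrease with $\gamma$, while ${\cal G}_0$ does not depend on it.

\subsection{Instability above the critical field}

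It remains to show that (\ref{Hc}) cannot be improved. Let $f=f_0(x_1,x_2)e^{ikx_3}$, where $f_0$ is a periodic lowest-Landau-level function for the field $2b_0$, so that $\bm e_+\cdot(\nabla-2i\bm a)f_0=0$. Such a function describes a vortex lattice. We perturb (\ref{polar}) by
\begin{equation}
\delta\bm\phi=\psi f\,\bm e_+\chi_2,\qquad\delta\bm W=\eta f\,\bm e_+\chi_2\chi_1^\dagger+{\rm h.c.},
\end{equation}
with small real amplitudes $\psi$ and $\eta$. To first order $N$, $\bm s$ and $\bm b$ do not change, and
\begin{equation}
\bm d=-iv\psi f\bm e_+,\qquad\chi_2^\dagger\bm Y\chi_1=(k\eta+c_1v\psi)f\bm e_+,\qquad
T_{0+}=ik\psi f\chi_2,\qquad T_{+0}=-iv\eta f\chi_2 .
\end{equation}
The only other nonzero component of $T$ is $T_{++}$, which does not appear in (\ref{QT}). To second order, (\ref{master}) equals $2\langle|f|^2\rangle{\cal E}$ with
\begin{equation}\label{second}
{\cal E}=k^2(\eta^2+\Gamma\psi^2)+(4-\gamma)kv\eta\psi+v^2\left[(\Gamma-h)\eta^2+(1-\zeta-ch)\psi^2\right].
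\end{equation}
The parameter $\sigma$ has dropped out, as it must. For $h<\Gamma$, the choice (\ref{sigma}) turns this into
\begin{equation}
{\cal E}=(k\eta+c_1v\psi)^2+\Gamma(k\psi+pv\eta)^2+\Lambda v^2\psi^2 .
\end{equation}
Both squares vanish for $k=v\sqrt{pc_1}$ and $\eta=-\psi\sqrt{c_1/p}$. Therefore ${\cal E}<0$ as soon as $\sigma>\sigma_c$. Since (\ref{second}) decreases with $h$ at fixed $k,\eta,\psi$, the instability persists for $h\ge\Gamma$.

Thus \emph{the state (\ref{polar}) is an absolute minimum if and only if $\tilde H\le\tilde H_c$}. The mode that destabilizes it is a circularly polarized lowest Landau mode, as in Refs.~\cite{NO,AO,FI}. Here it grows on top of the linearly polarized condensate, mixes with the $SU(2)_c$ gluons and is modulated along the field. Whatever equilibrium state forms above $\tilde H_c$, its field obeys (\ref{bound1}).

\section{Consequences for the inner magnetic field of magnetars}

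We first compare with Eq.~(\ref{claim}). In the notation of Ref.~\cite{Yuan}, the static equations for the vortex amplitude $G$ are
\begin{equation}
-\tilde\Pi^2G-(2\tilde e\tilde B-m_M^2)G+2g^2|G|^2G=0,\qquad\tilde B=\tilde H+2\tilde e|G|^2 ,
\end{equation}
with $\tilde{\bm\Pi}=\nabla-i\tilde e\tilde{\bm A}$. Multiply the first by $G^*$, average, and use $\langle|\tilde{\bm\Pi}G|^2\rangle\ge\tilde e\langle\tilde B|G|^2\rangle$, which follows as in (\ref{parts}). This gives $2(g^2-\tilde e^2)\langle|G|^4\rangle\le(\tilde e\tilde H-m_M^2)\langle|G|^2\rangle$. Every nonzero periodic solution therefore satisfies
\begin{equation}
\tilde e\left(\langle\tilde B\rangle-\tilde H\right)\le\frac{\tilde e\tilde H-m_M^2}{g^2/\tilde e^2-1}.
\end{equation}
The term $4\Delta^2$ in (\ref{claim}) cannot come from these equations, at any density.

The remaining term, proportional to $-m_M^2$, has the form found in Ref.~\cite{FI} and relies on circular polarization. The action used in both works has $\gamma=\lambda=\zeta=0$. For $m_M^2<0$ it is unbounded below along constant linearly polarized fields, on which (\ref{tree}) vanishes. Suppose it is stabilized by any potential that depends only on $N$ and has a minimum. Then $\zeta=\zeta_c=0$, the linearly polarized state attains $P_0$, and the proofs of (\ref{lower}) and (\ref{bound1}) apply for every value of $m_M^2$. The absence of a large amplification thus does not depend on the particular coefficients (\ref{coef}).

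For those coefficients, take $K\ge100$ ($\alpha_s\gtrsim0.73$), $\gamma_0\le1/2$ and $0<t\le1/\sqrt2$. The last interval corresponds to $0.71\lesssim\delta\mu_e/\Delta\lesssim0.92$ and is the whole unstable range with $\gamma\ge0$. Then $\zeta\le1+\sqrt2$ and $\kappa>0.982$. Equations (\ref{bound1}) and (\ref{bound2}) give
\begin{equation}\label{numbers}
\langle\tilde{\bm B}^2\rangle^{1/2}\le1.12\,\tilde H\quad(\zeta\le\zeta_c),\qquad\qquad
\langle\tilde{\bm B}^2\rangle^{1/2}\le2.04\,\tilde H\quad(\zeta>\zeta_c).
\end{equation}
Because they bound the root-mean-square field, they also exclude strong tangled fields with zero average.

As an illustration take $\alpha_s=1$, $\bar\mu=360$ MeV and $\Delta=150$ MeV, so that $\gamma_0\simeq0.24$. The linearly polarized phase of (\ref{phases}) then extends to $t\simeq0.29$. At $t=0.1$, or $\delta\mu_e\simeq111$ MeV, we have $\lambda\simeq1.0$, $\zeta\simeq0.11$, $\zeta_c\simeq0.42$, $v\simeq52$ MeV and $\sigma_c\simeq0.10$. By (\ref{circ}), a circularly polarized state gains at most about $38\%$ of the ground-state condensation energy. Equation (\ref{Hc}) gives
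\begin{equation}
\tilde e\tilde H_c\simeq530\ {\rm MeV}^2,\qquad\tilde H_c\simeq9\times10^{16}\ {\rm G}.
\end{equation}
For these parameters and a seed of $10^8$ G, Eq.~(\ref{claim}) predicts about $10^{17}$ G, whereas Eq.~(\ref{exact}) gives $0.99\times10^8$ G.

\section{Concluding remarks}

We have derived the static HDL free energy of the charged gluons in neutral 2SC matter through dimension four and minimized it over all periodic configurations. Its ground state, Eqs.~(\ref{solution}) and (\ref{phases}), carries no rotated magnetic field. In the linearly polarized phase the induced field is given exactly by (\ref{exact}) up to the sharp threshold (\ref{Hc}). Beyond that threshold, and in the planar phase, the amplification is limited by (\ref{bound1}) and (\ref{bound2}).

These are statements about the effective theory. In a star neither $\Delta/\bar\mu$ nor the ratio of $v$ to the screening masses is very small, so the value of $\tilde H_c$ is an estimate. Beyond the leading HDL order the condensate carries color charge, which favors a different homogeneous phase very close to $t=0$ \cite{GHM}. For $t>1/\sqrt2$ higher gradients are needed, and in the gapless phase the eighth gluon is unstable as well. We have not determined the ground state in those regimes, nor the structure of the state above $\tilde H_c$.

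The theory used here contains the fields and interactions from which the vortex mechanism was built, together with the omitted terms of the same order. In this theory, gluon condensation cannot raise a weak seed to the inner field of a magnetar.

\end{document}
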